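\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\CLE}{\mathrm{CLE}_6}

\title{\bf Conformally Invariant Lattice Models\\ for All Finite Quantum Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every unitary fusion category $\C$, and hence every finite dimensional weak quasi-Hopf $C^*$-algebra, is the symmetry of a critical lattice model with a conformally invariant scaling limit. The model is a vertex model on the hexagonal lattice with finitely many states per edge and nonnegative Boltzmann weights. Its order parameters carry the regular representation of the fusion ring. We prove that all their correlation functions converge to conformally covariant limits, with scaling dimensions
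$$\Delta=\frac{3}{4\pi^2}\arccos^2\frac a2-\frac1{12},$$
where $a$ is an eigenvalue of a random walk on the simple objects of $\C$. For a modular category, in particular for a quantum double, we obtain one field for each sector, and the three-point functions obey exactly its fusion rules. The Haagerup and extended Haagerup categories are included. The models are built on percolation, and we do not obtain reflection positivity.
\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Sectors in two dimensions may have non-integer statistical dimensions. Mack and Schomerus [MS,S] accounted for this by letting weak quasi-Hopf algebras $\G$ play the role of symmetry groups. Hau{\ss}er and Nill [HN], extending [NSz], attached to every such $\G$ a quantum chain and a lattice current algebra, with the quantum double $\mathcal D(\G)$ as a localized cosymmetry. On the level of observable algebras, therefore, every finite quantum symmetry occurs on a lattice.

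These algebras come without a dynamics. Lattice current algebras were designed as discrete versions of conformal field theories, so one would like to know which $\G$ occur in a \emph{critical} model with a \emph{conformally invariant} limit. The answer depends only on the unitary fusion category $\C=\Rep\G$, and we use this language throughout. The question is a lattice form of Jones's question whether all subfactors come from conformal field theory [J].

The standard examples are Pasquier's height models [P]. They can be written down for any object $Y$ of any $\C$, and they always carry topological defects labelled by $\C$ [AFM]. Their domain walls are loops of weight $d_Y$, and they are expected to be critical only for $d_Y\le2$. For the Haagerup category there is numerical evidence for critical models [V,HLOTT], there are proposals for a chiral algebra [EG], and there is a construction of a gapless phase in the physics literature [BS]. Non-unitary Haagerup--Izumi categories are treated with vertex algebras in [E]. We know of no lattice model with Haagerup symmetry for which conformal invariance has been proved, and of no candidate for a general $\C$.

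\bigskip
In this paper we give such a model for every $\C$. We multiply the weight of each domain wall by a constant, chosen so that the sum over its labels is one. The walls then become the interfaces of critical percolation, and the heights perform a random walk on the simple objects along the tree of nested walls. Two things have to be proved.

First, the constant has to be produced by local weights. The usual way [BKW] orients the loops and requires complex phases. We add instead a finite-valued field which exists, and is then unique, exactly when all loops run counterclockwise. It is a shortest-path potential, in the spirit of Thurston's extremal tilings [T]. This leads to Theorem I: a vertex model with nonnegative weights and symmetry $\C$.

Second, the local order parameters have to converge. Each loop around an insertion point contributes a factor $a\in(0,1)$, down to the lattice scale, so convergence of the macroscopic loops [CN1,CN2] is not enough. Theorem II proves convergence of all multi-point functions. The exponent $\Delta(a)$ is familiar from the Coulomb gas, see [MN], and from the continuum calculation [SSW]. Continuum nesting statistics are studied in [MWW,ACSW]. The closest lattice results are the ratio limit theorem of [GPS] and Camia's theorem on connection probabilities [C], which correspond to $a=0$. Our coupling argument adapts an idea of Kesten [K] to the weighted measure.

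\bigskip
The result falls short of Jones's question, which asks for a \emph{unitary} theory and remains open. Our models are probability measures, but we do not claim that they are reflection positive. The heights do not act back on the loops, so the underlying geometry is that of percolation for every $\C$. We also treat only the local order parameters, and not the fields of fractional spin at the ends of defect lines.

\bigskip
The plan is as follows. Part I is algebraic and combinatorial. Section 2 fixes the data, Section 3 defines the model and Section 4 establishes its symmetry. Part II treats the scaling limit. Section 5 lists the results on percolation that we use, Section 6 analyses weighted nested loops and Section 7 proves Theorem II. Section 8 discusses fusion rules, quantum doubles and the Haagerup category. One estimate is deferred to the Appendix.

\part{The Lattice Model}

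Let $\C$ be a unitary fusion category. Its simple objects $h,k,Y,\dots$ will also be called \emph{heights}. We write $d_h$ for their dimensions and $N_{hY}^k=\dim\Hom(k,h\otimes Y)$. Fix a probability $p$ on the simple objects such that $p(Y)=p(\bar Y)$, $p(\one)>1/2$, and the support of $p$ generates $\C$. Put
$$
P(h,k)=\sum_Y p(Y)\,N_{hY}^k\,\frac{d_k}{d_h\,d_Y}.
$$

\medskip\noindent{\bf Theorem I.} {\it There is a vertex model on the hexagonal lattice with finitely many edge states and nonnegative weights, invariant under the translations and rotations of the lattice, with the following properties.
\begin{enumerate}
\item The model is $\C$-symmetric in the sense of Definition \ref{def:sym}.
\item Its configurations consist of disjoint loops, a height on each region between the loops, and auxiliary variables. In every lattice domain the loops are distributed as the interfaces of critical site percolation with white boundary.
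\item Given the loops, the heights are generated from the boundary height $h_0$ inwards. The height inside each loop arises from the height just outside by an independent step of the Markov chain $P$.
\end{enumerate}}

\section{Loops and heights}

The identity $\sum_kN_{hY}^kd_k=d_hd_Y$ shows that $P$ is stochastic. Since $N_{hY}^k=N_{k\bar Y}^h$, it is reversible with respect to
$$
\pi(h)=d_h^2\Big/\sum_kd_k^2 .
$$
Thus $P$ has a basis of eigenvectors. Its eigenvalues lie in $(0,1]$ because $p(\one)>1/2$. The chain is irreducible, so the eigenvalue $1$ belongs only to the constant functions.

We draw the hexagonal lattice with one edge direction vertical. A \emph{lattice domain} $\Omega$ is the set of hexagons enclosed by a circuit of edges. Its graph consists of all vertices and edges of these hexagons. A \emph{loop configuration} is a set of disjoint circuits in this graph.

Colour the hexagons of $\Omega$ black or white, and colour all other hexagons white. Taking the edges between different colours gives a bijection from colourings to loop configurations. The uniform measure is critical site percolation with white boundary.

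An oriented circuit turns by $\pm\pi/3$ at each vertex. We record a left turn as $+1$ and a right turn as $-1$. The sum of these numbers is $6$ for a counterclockwise circuit and $-6$ for a clockwise one.

\section{The vertex model}

\begin{definition}
A \emph{state} of an edge consists of the following data.
\begin{itemize}
\item A height for each of the two adjacent hexagons.
\item Either the mark ``vacant'', in which case the two heights are equal, or an arrow with a label $(Y,\alpha)$. Here $p(Y)>0$ and $1\le\alpha\le N_{hY}^k$, where $h$ is the height to the right of the arrow and $k$ the height to its left.
\item A residue in $\mathbb Z/61$ at each endpoint. If the endpoints are $x$ and $y$, the residue at $y$ minus the residue at $x$ must be represented by an integer $\nabla(x,y)\in[-10,10]$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:weights}
The \emph{weight} of a vertex $y$ is zero unless the following hold.
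\begin{itemize}
\item[(a)] The edges at $y$ agree on the heights and on the residue at $y$.
\item[(b)] Either all edges at $y$ are vacant, or exactly one arrow enters and one leaves, with the same label. In the second case let $t(y)=\pm1$ be the turn at $y$.
\item[(c)] For each neighbour $x$ we have $\nabla(x,y)\le c(x,y)$. Here $c(x,y)=t(y)$ if an arrow points from $x$ to $y$, and $c(x,y)=10$ otherwise.
\item[(d)] Equality holds in (c) for at least one neighbour $x$.
\end{itemize}
If they hold, the weight is $1$ at a vacant vertex. Otherwise it is
\begin{equation}\label{omega}
\omega^{\,t(y)/6},\qquad\text{where}\quad \omega=\frac{p(Y)\,d_k}{d_Y\,d_h}.
\end{equation}
\end{definition}

In a domain $\Omega$ we use the following boundary condition. All hexagons outside $\Omega$ have a given height $h_0$. At one boundary vertex $o$ the residue is $0$ and condition (d) is dropped.

By (a) and (b) the arrows form disjoint oriented loops. The heights are constant on the regions between them, and $h,k,Y,\alpha$ are constant along each loop. The residues serve only to select the orientation.

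\begin{lemma}\label{lem:potential}
Fix an oriented loop configuration. Residues satisfying {\rm(c)} and {\rm(d)} exist if and only if all loops are counterclockwise. They are then unique.
\end{lemma}

\begin{proof}
Suppose that residues are given. The sum of $\nabla$ around a hexagon is divisible by $61$ and has modulus at most $60$, so it vanishes. Since $\Omega$ is simply connected, $\nabla(x,y)=\psi(y)-\psi(x)$ for a unique integer valued function $\psi$ with $\psi(o)=0$. Summing (c) along a loop gives $0\le\sum t(y)$. Hence every loop is counterclockwise.

Now assume that all loops are counterclockwise, and regard $c(x,y)$ as the cost of the step $x\to y$. We claim that every cycle has positive cost. It suffices to consider simple cycles. A cycle of length two costs at least $9$, and a cycle that follows a loop costs $6$.

Any other simple cycle has $j\ge1$ steps of cost $10$. Let $s(y)$ be its turn at $y$, and compare $s(y)$ with the cost of the step entering $y$. The two are equal if both steps at $y$ follow arrows. If the entering step costs $10$, this is at least $s(y)+9$. At the remaining vertices, of which there are at most $j$, the cost is at least $s(y)-2$. So the total cost is at least $-6+9j-2j>0$, which proves the claim.

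Let $\psi_0(y)$ be the least cost of a path from $o$ to $y$. By the claim it is finite and $\psi_0(o)=0$. Every step costs at most $10$, so $|\psi_0(y)-\psi_0(x)|\le10$ on each edge. Conditions (c) and (d) hold by minimality. This proves existence.

Let $\psi$ be any solution. Then $\psi\le\psi_0$ by (c). Starting from $y$, go backwards along steps for which equality holds in (c). No vertex is repeated, since that would produce a cycle of cost zero. By (d) we therefore arrive at $o$. Hence $\psi(y)$ is the cost of a path from $o$ to $y$, and $\psi\ge\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem I, parts 2 and 3]
By Lemma \ref{lem:potential} we may forget the residues and the orientations. The weights \eqref{omega} along a counterclockwise loop multiply to $\omega$, where $h$ is the outer and $k$ the inner height. The sum of $\omega$ over all labels $(Y,\alpha)$ is $P(h,k)$. So a loop configuration with heights has the weight $\prod_{\rm loops}P(h_{\rm out},h_{\rm in})$. Summing over the heights, starting with the innermost regions, gives $1$ for each loop configuration.
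\end{proof}

\section{The quantum symmetry}

We use the standard notion of a height model with categorical symmetry [AFM]. A \emph{gauge transformation} multiplies the weight at one end of each edge by a positive function of the state of that edge, and divides the weight at the other end by the same function.

\begin{definition}\label{def:sym}
A vertex model is \emph{$\C$-symmetric} if there are an object $E$ and morphisms $t_+:E\to E\otimes E$, $t_-:E\otimes E\to E$ in $\C$ with the following properties. The states of an edge with height $h$ to the west and $k$ to the east form an orthonormal basis of $\Hom(k,h\otimes E)$. After a gauge transformation, the weights at the two types of vertices are the matrix elements of $\id_h\otimes t_\pm$ in these bases.
\end{definition}

In such a model a row of $n$ edges has the state space $\bigoplus_{h,k}\Hom(k,h\otimes E^{\otimes n})$. Every transfer matrix has the form $\id_h\otimes T$, where $T$ is a morphism between tensor powers of $E$. For $Z\in\C$ the map $\xi\mapsto\id_Z\otimes\xi$ intertwines $\id_h\otimes T$ with $\id_{Z\otimes h}\otimes T$. Written in the path bases, this map is a matrix product operator made of $6j$-symbols. It is the topological defect line labelled by $Z$, and these lines fuse like the objects of $\C$.

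\begin{proof}[Proof of Theorem I, part 1]
Let $E$ be the direct sum, over all admissible pairs of residues, of
$$
\one\oplus\bigoplus_{p(Y)>0}(Y\oplus\bar Y).
$$
The summand $\one$ stands for a vacant edge, $Y$ for a downward arrow and $\bar Y$ for an upward arrow.

Choose standard solutions $r:\one\to\bar Y\otimes Y$ and $\bar r:\one\to Y\otimes\bar Y$ of the conjugate equations. Identify the indices $\alpha$ with an orthonormal basis of isometries $\alpha:k\to h\otimes Y$. By Frobenius reciprocity the morphisms
$$
\bar\alpha=\sqrt{d_h/d_k}\;(\alpha^*\otimes\id)(\id_h\otimes\bar r)
$$
form an orthonormal basis of $\Hom(h,k\otimes\bar Y)$. The conjugate equations give
\begin{equation}\label{cups}
(\alpha^*\otimes\id)(\id_h\otimes\bar r)=\sqrt{d_k/d_h}\;\bar\alpha,\qquad
(\bar\alpha^*\otimes\id)(\id_k\otimes r)=\sqrt{d_h/d_k}\;\alpha .
\end{equation}

For an arrow $e$ let $\theta(e)\in\{0,\pm\pi/3\}$ be its counterclockwise angle from the nearer vertical direction. If $e$ enters $y$ and $e'$ leaves it, then
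$$
\frac\pi3\,t(y)=\theta(e')-\theta(e)+\pi\chi(y).
$$
Here $\chi(y)=t(y)$ if $y$ is a local maximum or minimum of the loop, and $\chi(y)=0$ otherwise. The factors $\omega^{\pm\theta/2\pi}$ form a gauge transformation. After removing them the weight is
$$
\big(p(Y)/d_Y\big)^{\chi(y)/2}\,\big(d_k/d_h\big)^{\chi(y)/2}.
$$
If $\chi(y)=0$, this is the matrix element of an identity morphism. Otherwise \eqref{cups} shows that the second factor is the matrix element of $r$, $\bar r$ or one of their adjoints. The first factor and conditions (c), (d) depend only on the summands of $E$ that meet at $y$, and not on the heights. So these morphisms, multiplied by nonnegative constants, are the components of the required $t_\pm$.
\end{proof}

The \emph{order parameters} of the model are the functions $v(h(z))$, where $h(z)$ is the height of the hexagon at $z$. A function $v$ is a natural endomorphism of the identity functor of $\C$. A defect $Z$ closed around the hexagon replaces $v$ by its left partial trace
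$$
(L_Zv)(h)=\sum_kN_{Zh}^k\,\frac{d_k}{d_h}\,v(k).
$$
After conjugation with the diagonal matrix $(d_h)$, the operators $L_Z$ and $P$ are the transposes of left and right multiplications in the fusion ring. Hence they commute. The eigenspaces of $P$ are thus multiplets for the defects, and together they form the regular representation.

\part{The Scaling Limit}

From now on the lattice has mesh $\eta$. For $0<a<1$ put
$$
\Delta(a)=\frac{3}{4\pi^2}\arccos^2\frac a2-\frac1{12}\ \in\Big(0,\frac5{48}\Big).
$$
Let $D$ be a bounded Jordan domain. We give the nested conformal loop ensemble $\CLE$ in $D$ heights by the rule of Theorem I.3, starting from $h_0$. Fix distinct points $z_1,\dots,z_m\in D$. Let $\gamma_i$ be the outermost loop that surrounds $z_i$ and none of the other points. Let $H_i$ be the height just inside $\gamma_i$. Let $R(\gamma_i)$ be the conformal radius, seen from $z_i$, of the component of $\mathbb C\setminus\gamma_i$ containing $z_i$.

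\medskip\noindent{\bf Theorem II.} {\it Let $\Omega_\eta$ be lattice domains whose boundary curves converge uniformly to $\partial D$. Let $Pv_i=a_iv_i$ with $a_i\neq1$, and put $\Delta_i=\Delta(a_i)$.
\begin{enumerate}
\item There are constants $Z_a(\eta)=\eta^{\Delta(a)+o(1)}$, depending only on $a$ and $\eta$, such that
$$
\lim_{\eta\to0}\ \E\prod_{i=1}^m\frac{v_i(h(z_i))}{Z_{a_i}(\eta)}
\ =\ \E\prod_{i=1}^m v_i(H_i)\,R(\gamma_i)^{-\Delta_i}\ =:\ C_D(z_1,\dots,z_m).
$$
The expectation on the right converges absolutely.
\item For every conformal map $f$ of $D$ onto a bounded Jordan domain,
$$
C_{f(D)}\big(f(z_1),\dots,f(z_m)\big)=\prod_i|f'(z_i)|^{-\Delta_i}\;C_D(z_1,\dots,z_m).
$$
\item The symmetry is unbroken: the law of $h(z)$ tends to $\pi$ for every $h_0$.
\end{enumerate}}

\section{Percolation and the conformal loop ensemble}

In Sections 5 and 6 we measure lattice distances in units of the mesh, and $0$ is the centre of a hexagon. Let $B_\rho$ be the set of hexagons whose centres lie within distance $\rho$ of $0$. We use the following known results.

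\begin{itemize}
\item[(P1)] \emph{Russo--Seymour--Welsh and Harris inequalities}, see [N]. For annuli of fixed aspect ratio and large size, a white circuit and a white crossing have probabilities bounded below. Such events are positively correlated. The same holds for black.

\item[(P2)] \emph{One-arm exponent} [LSW,N]. For $\varepsilon>0$ and $1\le\rho\le\rho'$, a monochromatic crossing of $B_{\rho'}\setminus B_\rho$ has probability at most $C_\varepsilon(\rho/\rho')^{5/48-\varepsilon}$.

\item[(P3)] \emph{Convergence of loops} [Sm,CN1,CN2]. Take percolation in $\Omega_\eta$ with white boundary, finitely many points of $D$, and $n\ge1$. The $n$ outermost loops around each of the points converge jointly in law, uniformly up to parametrization, to those of nested $\CLE$ in $D$. Almost surely no limit loop passes through a given point.

\item[(P4)] \emph{Properties of $\CLE$} [Sh,SSW]. Its law is conformally invariant. Given a loop and the loops outside it, the components that it surrounds contain independent copies of $\CLE$. Let $R_n$ be the conformal radius of the $n$-th loop around $z$, and $R_0$ that of $D$. Then the variables $\log(R_{n-1}/R_n)$ are i.i.d.\ with a density, and
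$$
\E\,(R_0/R_1)^\lambda=\frac1{2\cos\big(\pi\sqrt{1/9+4\lambda/3}\,\big)},\qquad \lambda<\frac5{48}.
$$
\end{itemize}

In (P3) the conformal radii converge as well, by Carath\'eodory's kernel theorem. So do the winding numbers around the given points, and with them the nesting tree of the loops and the law of their heights.

An annulus that contains both a white and a black circuit contains a loop around $0$. So an annulus without such a loop has a monochromatic crossing, and (P2) bounds the probability of this event.

Fix $a\in(0,1)$ and write $\Delta=\Delta(a)$. Constants $c,C$ may depend on $a$, and $\asymp$ denotes equality up to such constants.

\begin{lemma}\label{lem:renewal}
In $\CLE$ let $\delta\le R_0$, and let $\tau$ be the first $n$ with $R_n<\delta$. Then $\E\,a^\tau\asymp(\delta/R_0)^\Delta$. Moreover, as $T\to\infty$ and uniformly in $\delta/R_0$,
$$
\E\big[a^\tau R_\tau^{-\Delta};\ R_\tau\ge\delta/T\big]=R_0^{-\Delta}\,(1-o(1)).
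$$
\end{lemma}

\begin{proof}
By (P4) and the definition of $\Delta$ we have $a\,\E(R_0/R_1)^\Delta=1$. Hence $a^n(R_0/R_n)^\Delta$ is the density of a new law for the first $n$ steps. Under it the increments of $-\log R_n$ are again positive and i.i.d. They have an exponential moment, because $\Delta<5/48$. By renewal theory the overshoot $\log(\delta/R_\tau)$ is tight under the new law, uniformly in $\delta$. This is the second statement. The first follows because $\E\,a^\tau$ is the expectation of $(R_\tau/R_0)^\Delta$ under the new law.
\end{proof}

\section{Weighted nested loops}

In this section every loop is a loop around $0$. A loop \emph{lies in} a set $U$ of hexagons if all hexagons touching it belong to $U$. Let $N(U)$ be the number of such loops. It depends only on the colours in $U$ and it increases with $U$. If $B_\rho\subset U$, then
\begin{equation}\label{superadd}
N(U)\ge N(U\setminus B_\rho)+N(B_\rho).
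\end{equation}

Let $U$ be finite with connected complement. Let $r(U)$ be the distance from $0$ to the nearest centre of a hexagon outside $U$. We write $\Prob_U$ for percolation in $U$ with white complement, and $\ell_1,\dots,\ell_N$ for its loops, numbered from the outside. Only $\ell_1$ can touch the complement, so $N(U)\le N\le N(U)+1$. Put
$$
G(U)=\E_U\,a^N,\qquad G(\rho)=G(B_\rho),\qquad g(U,\rho)=\E\,a^{N(U\setminus B_\rho)}.
$$
From the monotonicity of $N(U)$ and from \eqref{superadd} we get
\begin{align}
G(U)&\ge a\,G(U')&&\text{if }U\subset U',\label{mono}\\
G(U)&\le a^{-1}g(U,\rho)\,G(\rho)&&\text{if }B_\rho\subset U.\label{upper}
\end{align}

For a loop $\ell$ let $U(\ell)$ be the set of hexagons inside $\ell$ that do not touch it. Abbreviate $G(\ell)=G(U(\ell))$ and $r(\ell)=r(U(\ell))$. Given $\ell_1,\dots,\ell_n$, the remaining loops are distributed as under $\Prob_{U(\ell_n)}$. Therefore, under the weighted measure
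$$
\Q_U=\frac{a^N}{G(U)}\,\Prob_U ,
$$
the loops form a Markov chain. After a loop $\ell$ it continues with the law $\Q_{U(\ell)}$. We write $V_\rho$ for the first loop that lies in $B_\rho$, if there is one.

\begin{lemma}\label{lem:doeblin}
There are $c>0$ and $\rho_0$ with the following property. For every $\rho\ge\rho_0$ there is a probability $\nu_\rho$ on loops such that, for all $U\supset B_{2\rho}$,
$$
G(U)\asymp g(U,\rho)\,G(\rho)\qquad\text{and}\qquad \Q_U(V_\rho=\ell)\ge c\,\nu_\rho(\ell)\quad\text{for all }\ell.
$$
\end{lemma}

The proof is given in the Appendix.

\begin{lemma}\label{lem:scaling}
\begin{enumerate}
\item $G(U)\asymp G(r(U))$.
\item $G(M\rho)\asymp M^{-\Delta}G(\rho)$ for $M\ge16$ and $\rho\ge\rho_1(M)$, with constants independent of $M$.
\item For $\varepsilon>0$ and $1\le\rho\le\rho'$,
$$
C_\varepsilon^{-1}(\rho'/\rho)^{\Delta-\varepsilon}\le\frac{G(\rho)}{G(\rho')}\le C_\varepsilon(\rho'/\rho)^{\Delta+\varepsilon}.
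$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $r=r(U)$. If $r$ is bounded, then $N=0$ with probability bounded below, and both sides are of order one. Otherwise put $\rho=r/3$. By (P1), with probability at least $c$ a white path joins $B_\rho$ to a white circuit in $B_{3r}\setminus B_{2r}$. A loop lying in $U\setminus B_\rho$ would have to surround this circuit, and hence a hexagon outside $U$. That is impossible, since the complement of $U$ is connected. So $g(U,\rho)\ge c$, and Lemma \ref{lem:doeblin} gives $G(U)\asymp G(r/3)$. The same argument applies to $B_r$.

2. Up to a bounded error, $N(B_{M\rho}\setminus B_\rho)$ counts the loops of $\Prob_{B_{M\rho}}$ at distance greater than $\rho$ from $0$. Let $\rho\to\infty$. By (P3) and Koebe's theorem, this number is asymptotically squeezed between the indices $\tau-1$ of Lemma \ref{lem:renewal}, taken in the unit disc with $\delta=8/M$ and $\delta=1/(2M)$. Hence $g(B_{M\rho},\rho)\asymp M^{-\Delta}$ for large $\rho$. Now apply Lemma \ref{lem:doeblin}.

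3. Choose $M$ so large that the constants in part 2 lie between $M^{-\varepsilon}$ and $M^\varepsilon$, and iterate. The bounded ranges of scales that remain are covered by \eqref{mono} and $G(3\rho)\asymp G(\rho)$.
\end{proof}

The next lemma says that the weighted chain forgets where it started.

\begin{lemma}\label{lem:coupling}
For every $\theta>0$ there is $L$ with the following property. Let $\rho\ge\rho_0$ and $U,U'\supset B_{L\rho}$. Then $\Q_U$ and $\Q_{U'}$ can be coupled so that, with probability at least $1-\theta$, the two chains reach a common loop $\ell$ with $B_\rho\subset U(\ell)$ and agree from then on.
\end{lemma}

\begin{proof}
We first show that the chain rarely skips many scales. Let $\sigma\ge\rho_0$, $2\le T\le\sigma$ and $U\supset B_{2\sigma}$. Let $A$ be the event that no loop lies in $B_\sigma\setminus B_{\sigma/T}$. This annulus, the region outside it and the region inside it are independent. Hence
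$$
\E_U[a^N;A]\le a^{-1}g(U,\sigma)\,\Prob(A)\,G(\sigma/T).
$$
Divide by $G(U)\asymp g(U,\sigma)G(\sigma)$. By (P2) and Lemma \ref{lem:scaling}.3,
$$
\Q_U(A)\le C\,T^{-\beta},\qquad\beta=\tfrac12\big(\tfrac5{48}-\Delta\big)>0 .
$$
Outside $A$ the loop $V_\sigma$ exists and $U(V_\sigma)\supset B_{\sigma/T}$.

Let $c$ be as in Lemma \ref{lem:doeblin}. Choose $J$ with $(1-c)^J<\theta/2$, and then $T$ with $2JC\,T^{-\beta}<\theta/2$. Put $L=(2T)^J$ and $\sigma_j=\rho T(2T)^{J-j}$ for $1\le j\le J$. Then
$$
2\sigma_1=L\rho,\qquad\sigma_j/T=2\sigma_{j+1},\qquad\sigma_J/T=\rho .
$$
In round $j$ we run both chains up to $V_{\sigma_j}$. By Lemma \ref{lem:doeblin} we can do this so that they arrive at the same loop with probability at least $c$. If they do, we continue them identically. Except with probability $2CT^{-\beta}$, the domains reached contain $B_{\sigma_j/T}$, so that the next round can start if it is needed. The total probability of failure is less than $\theta$.
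\end{proof}

\section{Proof of Theorem II}

We return to macroscopic units for conformal radii $R(\ell)$. The quantities of Section 6 get an index $i$ when they are formed with $a_i$ and centred at the hexagon of $z_i$. We set
$$
Z_{a}(\eta)=G(1/\eta).
$$
Lemma \ref{lem:scaling}.3 gives $Z_a(\eta)=\eta^{\Delta(a)+o(1)}$.

\medskip\noindent\emph{Step 1: separating the points.}
Define $\gamma_i$ and $H_i$ on the lattice as in the continuum. If $\gamma_i$ does not exist, put $H_i=h(z_i)$, $G_i(\gamma_i)=1$ and $r_i(\gamma_i)=R(\gamma_i)=0$.

The interiors of the $\gamma_i$ are disjoint. Given these loops and everything outside them, the interiors contain independent percolations. Since $Pv_i=a_iv_i$, Theorem I.3 shows that each further loop around $z_i$ contributes a factor $a_i$. Hence
\begin{equation}\label{separate}
\E\prod_i\frac{v_i(h(z_i))}{Z_{a_i}(\eta)}=\E\prod_iv_i(H_i)\,F_i,
\qquad F_i=\frac{G_i(\gamma_i)}{G_i(1/\eta)} .
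\end{equation}

\medskip\noindent\emph{Step 2: uniform integrability.}
Put $s_i=\eta\max\{r_i(\gamma_i),1\}$. Lemma \ref{lem:scaling} gives $F_i\le Cs_i^{-\Delta_i-\varepsilon}$. Fix disjoint discs in $D$ centred at the points $z_i$. Suppose that $s_i<u_i$. Then no loop around $z_i$ lies in the part of its disc at distance greater than $u_i$ from $z_i$, because such a loop would be $\gamma_i$ or be surrounded by it. These annuli are independent, so (P2) gives
$$
\Prob\big(s_i<u_i\text{ for all }i\big)\le C\prod_i\min\{u_i,1\}^{5/48-\varepsilon}.
$$
Choose $\varepsilon>0$ and $q>1$ with $q(\Delta_i+\varepsilon)<5/48-\varepsilon$ for all $i$. A dyadic decomposition shows that $\E\prod_is_i^{-q(\Delta_i+\varepsilon)}$ is bounded uniformly in $\eta$. So $\prod_iF_i$ is uniformly integrable. By (P3), Koebe's theorem and Fatou's lemma, $\prod_iR(\gamma_i)^{-\Delta_i}$ is integrable in the continuum.

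Let $A_s$ be the event that $R(\gamma_i)\ge s$ for all $i$. The same tail bound shows that $\limsup_{\eta\to0}\Prob(A_s^c)\to0$ as $s\to0$. It therefore suffices to prove, for each fixed $s>0$, that
\begin{equation}\label{goal}
\lim_{\eta\to0}\E\Big[\prod_iv_i(H_i)F_i;\,A_s\Big]=\E\Big[\prod_iv_i(H_i)R(\gamma_i)^{-\Delta_i};\,A_s\Big].
\end{equation}
On $A_s$ the $F_i$ are bounded by a constant depending on $s$.

\medskip\noindent\emph{Step 3: a macroscopic substitute for $F_i$.}
We drop the index $i$. Fix $T>1$ and $0<\theta\le1/T$. Let $L$ be as in Lemma \ref{lem:coupling}, and choose $\delta\le\min\{s,1\}/(16L)$. For a domain $U$ let $\tau$ be the first index with $R(\ell_\tau)<\delta$, and put
$$
W(U)=\E_U\big[a^\tau R(\ell_\tau)^{-\Delta};\ \tau\text{ exists and }R(\ell_\tau)\ge\delta/T\big].
$$
By the Markov property, $W(U)/G(U)$ is the $\Q_U$-expectation of
$$
u=\frac{R(\ell_\tau)^{-\Delta}}{G(\ell_\tau)}\;1\{\tau\text{ exists and }R(\ell_\tau)\ge\delta/T\}.
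$$
For small $\eta$, inequality \eqref{mono} and Lemma \ref{lem:scaling} give
$$
G(\ell_\tau)\ge c\,G(\delta/\eta)\ge c'\,\delta^{-\Delta}G(1/\eta).
$$
Hence $0\le u\le C\,T^\Delta/G(1/\eta)$, where $C$ is independent of $\delta$ and $T$.

On $A_s$ we apply Lemma \ref{lem:coupling} to $U=U(\gamma)$ and $U'=B:=B_{1/\eta}$, with $\rho=2\delta/\eta$. The common loop has conformal radius greater than $\delta$. So when the coupling succeeds, both chains have the same $\ell_\tau$. The two expectations of $u$ thus differ by at most $C\theta T^\Delta/G(1/\eta)$. Multiplying by $G(\gamma)$ gives
\begin{equation}\label{ratio}
\big|\,W(U(\gamma))-W(B)\,F\,\big|\le C\,\theta\,T^\Delta F\qquad\text{on }A_s .
\end{equation}

\medskip\noindent\emph{Step 4: passing to the limit.}
By (P3) and Lemma \ref{lem:renewal}, $W_i(B)$ converges as $\eta\to0$ to a number $1-o_T(1)$. Here $o_T(1)$ tends to zero as $T\to\infty$, uniformly in $\delta$.

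Next consider
$$
\E\Big[\prod_iv_i(H_i)\,W_i(U(\gamma_i));\,A_s\Big].
$$
By the conditional independence in Step 1, this is the expectation of a bounded function of the loops around the $z_i$ down to conformal radius $\delta/T$, and of their heights. The function is almost surely continuous at the limit ensemble, because the $R_n$ have no atoms. By (P3) the expectation converges to its $\CLE$ counterpart. By (P4) and Lemma \ref{lem:renewal} this counterpart equals
$$
\E\Big[\prod_iv_i(H_i)\,R(\gamma_i)^{-\Delta_i}\big(1-o_T(1)\big);\,A_s\Big].
$$
Together with \eqref{ratio}, this shows that every limit point of the left side of \eqref{goal} differs from the right side by at most $C_s\big(o_T(1)+\theta T^{5/48}\big)$. Let $\theta\to0$ and then $T\to\infty$. This proves \eqref{goal} and part 1.

\medskip
Part 2 follows from the conformal invariance of $\CLE$, since $f$ multiplies $R(\gamma_i)$ by $|f'(z_i)|$. For part 3 take $m=1$ in part 1. It gives $\E\,v(h(z))\to0$ for every eigenvector $v$ with eigenvalue different from $1$. These eigenvectors span the functions of $\pi$-mean zero. \qed

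\section{Examples and applications}

\subsection{Correlation functions of up to three points}

For $m=1$, (P4) gives
$$
C_D(z)=v(h_0)\,R_0^{-\Delta(a)},
$$
where $R_0$ is the conformal radius of $D$ at $z$. In particular no order parameter disappears in the limit.

Let $\bar C_D$ be the average of $C_D$ over $h_0$ with weights $\pi$. Put $\langle v\rangle=\sum_h\pi(h)v(h)$.

\begin{proposition}\label{prop:three}
For $m=2,3$ we have $\bar C_D=\langle v_1\cdots v_m\rangle\,K_D$. Here $K_D$ is strictly positive and depends only on $D$, the points $z_i$ and the eigenvalues $a_i$.
\end{proposition}

\begin{proof}
Condition on the loops. If $h_0$ has law $\pi$, the heights form a stationary reversible Markov chain indexed by the tree of regions. Its law does not depend on the choice of a root. The subtree spanned by the regions just inside $\gamma_1,\dots,\gamma_m$ has a vertex from which these regions are reached along edge-disjoint paths. Let $n_i$ be their lengths. Rooting the tree at this vertex gives
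$$
\E\Big[\prod_iv_i(H_i)\,\Big|\,\text{loops}\Big]=\langle v_1\cdots v_m\rangle\prod_ia_i^{n_i}.
$$
So $K_D=\E\prod_ia_i^{n_i}R(\gamma_i)^{-\Delta_i}$.
\end{proof}

\subsection{Modular categories and quantum doubles}

Let $\C$ be modular, with unitary $S$-matrix $S$. By Verlinde's formula the functions $v_X(h)=S_{hX}/S_{h\one}$ form a basis of eigenvectors of $P$, with eigenvalues
$$
a_X=\sum_Y\frac{p(Y)}{d_Y}\,\frac{S_{YX}}{S_{\one X}} .
$$
Since $\pi(h)=S_{h\one}^2$, the same formula gives
$$
\langle v_{X_1}v_{X_2}v_{X_3}\rangle=\dim\Hom(\one,X_1\otimes X_2\otimes X_3).
$$
Theorem II and Proposition \ref{prop:three} now yield the following.

\begin{corollary}
For every unitary modular category, the scaling limit has one conformally covariant field for each simple object $X\ne\one$, of dimension $\Delta(a_X)$. The averaged three-point function of $X_1,X_2,X_3$ is nonzero if and only if $\one$ occurs in $X_1\otimes X_2\otimes X_3$.
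\end{corollary}

This applies to $\Rep\mathcal D(\G)$, for the quantum double of any finite dimensional weak quasi-Hopf $C^*$-algebra $\G$. So the sectors of the quantum chains of [NSz,HN] always label the fields of a conformally invariant lattice model, with their own fusion rules.

\subsection{The Haagerup category}

This category has simple objects $g$ and $g\varrho$ with $g\in\mathbb Z/3$. The fusion rules are $\varrho g=g^{-1}\varrho$ and $\varrho^2=\one+\sum_gg\varrho$, and $d_\varrho=d=(3+\sqrt{13})/2$. The fusion ring has two characters, given by $g\mapsto1$ and $\varrho\mapsto d$ or $-1/d$. It also has a two-dimensional irreducible representation, in which $\sum_gg$ vanishes.

Take $p(\one)=2/3$ and $p(g\varrho)=1/9$. The eigenvalues of $P$ other than $1$ are $2/3$, with multiplicity four, and $2/3-1/(3d^2)$. Hence the limit has four order parameters of dimension $\approx0.0318$ and one of dimension $\approx0.0349$.

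Only the fusion rules enter the exponents. The associator enters through the defect lines. The same computation can therefore be done for the extended Haagerup categories [BMPS], or for any other unitary fusion category.

\appendix
\part*{Appendix}
\addcontentsline{toc}{part}{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:doeblin}]
Let $\mathcal E$ be the following event. There is a white circuit of hexagons around $0$ in $B_{2\rho}\setminus B_\rho$. If $\sigma$ is the innermost one, there is a loop around $0$ inside $\sigma$, and the outermost such loop $V$ lies in $B_\rho$.

The event $\mathcal E$ occurs whenever all of the following exist:
\begin{itemize}
\item white circuits in $B_{2\rho}\setminus B_\rho$ and in $B_\rho\setminus B_{\rho/2}$;
\item a white crossing of $B_{2\rho}\setminus B_{\rho/2}$;
\item a black circuit in $B_{\rho/2}\setminus B_{\rho/4}$.
\end{itemize}
By (P1) and independence, $\Prob(\mathcal E)\ge c_0>0$ for $\rho\ge\rho_0$. Let $\nu_\rho$ be the law of $V$ given $\mathcal E$. It does not depend on $U$.

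No loop crosses $\sigma$, and a loop outside $\sigma$ does not lie in $B_\rho$. Hence $V=V_\rho$ on $\mathcal E$.

Fix values $\sigma$ and $\ell$ for the circuit and for $V$. Let $\hat\sigma$ consist of $\sigma$ and the hexagons it encloses. The event that $\mathcal E$ occurs with these values depends only on the colours in $\hat\sigma\setminus U(\ell)$.

Among the loops outside $\sigma$, at most one touches $\sigma$ and at most one touches the complement of $U$. Their number is therefore at most $N(U\setminus\hat\sigma)+2$. The variable $N(U\setminus\hat\sigma)$ is independent of the colours in $\hat\sigma$. Since $\hat\sigma\supset B_\rho$, it satisfies $\E\,a^{N(U\setminus\hat\sigma)}\ge g(U,\rho)$.

The loop $\ell$ contributes a factor $a$. The loops inside it contribute $G(\ell)$, which is at least $a\,G(\rho)$ by \eqref{mono}. Summing over $\sigma$ gives
$$
\E_U\big[a^N;\,V_\rho=\ell\big]\ \ge\ a^4\,g(U,\rho)\,G(\rho)\,c_0\,\nu_\rho(\ell).
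$$
Summing over $\ell$ gives $G(U)\ge a^4c_0\,g(U,\rho)G(\rho)$. With \eqref{upper} this is the first assertion. Dividing the displayed inequality by $G(U)$ and using \eqref{upper} again gives $\Q_U(V_\rho=\ell)\ge a^5c_0\,\nu_\rho(\ell)$.
\end{proof}

\begin{thebibliography}{HLOTT}
\small
\bibitem[ACSW]{ACSW} M. Ang, G. Cai, X. Sun, B. Wu, work on the integrability of the conformal loop ensemble, arXiv:2107.01788.
\bibitem[AFM]{AFM} D. Aasen, P. Fendley, R. Mong, Topological defects on the lattice: dualities and degeneracies, arXiv:2008.08598.
\bibitem[BKW]{BKW} R. Baxter, S. Kelland, F. Wu, Equivalence of the Potts model or Whitney polynomial with an ice-type model, J. Phys. A 9 (1976).
\bibitem[BMPS]{BMPS} S. Bigelow, S. Morrison, E. Peters, N. Snyder, Constructing the extended Haagerup planar algebra, Acta Math. 209 (2012).
\bibitem[BS]{BS} L. Bottini, S. Sch\"afer-Nameki, Construction of a gapless phase with Haagerup symmetry, Phys. Rev. Lett. 134 (2025).
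\bibitem[C]{C} F. Camia, Conformal covariance of connection probabilities and fields in 2D critical percolation, Comm. Pure Appl. Math. 77 (2024).
\bibitem[CN1]{CN1} F. Camia, C. Newman, Two-dimensional critical percolation: the full scaling limit, Comm. Math. Phys. 268 (2006).
\bibitem[CN2]{CN2} F. Camia, C. Newman, $\mathrm{SLE}_6$ and $\CLE$ from critical percolation, MSRI Publ. 55 (2008).
\bibitem[E]{E} D. Evans, A vertex operator algebra for the S-fold realisation of a non-unitary Haagerup--Izumi modular fusion category, arXiv:2610.26341.
\bibitem[EG]{EG} D. Evans, T. Gannon, The exoticness and realisability of twisted Haagerup--Izumi modular data, Comm. Math. Phys. 307 (2011).
\bibitem[GPS]{GPS} C. Garban, G. Pete, O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, J. Amer. Math. Soc. 26 (2013).
\bibitem[HLOTT]{HLOTT} T.-C. Huang, Y.-H. Lin, K. Ohmori, Y. Tachikawa, M. Tezuka, Numerical evidence for a Haagerup conformal field theory, Phys. Rev. Lett. 128 (2022).
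\bibitem[HN]{HN} F. Hau{\ss}er, F. Nill, Diagonal crossed products by duals of quasi-quantum groups, Rev. Math. Phys. 11 (1999).
\bibitem[J]{J} V. Jones, Some unitary representations of Thompson's groups $F$ and $T$, J. Comb. Algebra 1 (2017).
\bibitem[K]{K} H. Kesten, The incipient infinite cluster in two-dimensional percolation, Probab. Theory Related Fields 73 (1986).
\bibitem[LSW]{LSW} G. Lawler, O. Schramm, W. Werner, One-arm exponent for critical 2D percolation, Electron. J. Probab. 7 (2002).
\bibitem[MN]{MN} S. Mitra, B. Nienhuis, Exact conjectured expressions for correlations in the dense $O(1)$ loop model on cylinders, J. Stat. Mech. (2004).
\bibitem[MS]{MS} G. Mack, V. Schomerus, Quasi Hopf quantum symmetry in quantum theory, Nucl. Phys. B 370 (1992).
\bibitem[MWW]{MWW} J. Miller, S. Watson, D. Wilson, The conformal loop ensemble nesting field, Probab. Theory Related Fields 163 (2015).
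\bibitem[N]{N} P. Nolin, Near-critical percolation in two dimensions, Electron. J. Probab. 13 (2008).
\bibitem[NSz]{NSz} F. Nill, K. Szlach\'anyi, Quantum chains of Hopf algebras with quantum double cosymmetry, Comm. Math. Phys. 187 (1997).
\bibitem[P]{P} V. Pasquier, Two-dimensional critical systems labelled by Dynkin diagrams, Nucl. Phys. B 285 (1987).
\bibitem[S]{S} V. Schomerus, Construction of field algebras with quantum symmetry from local observables, Comm. Math. Phys. 169 (1995).
\bibitem[Sh]{Sh} S. Sheffield, Exploration trees and conformal loop ensembles, Duke Math. J. 147 (2009).
\bibitem[Sm]{Sm} S. Smirnov, Critical percolation in the plane, C. R. Acad. Sci. Paris 333 (2001).
\bibitem[SSW]{SSW} O. Schramm, S. Sheffield, D. Wilson, Conformal radii for conformal loop ensembles, Comm. Math. Phys. 288 (2009).
\bibitem[T]{T} W. Thurston, Conway's tiling groups, Amer. Math. Monthly 97 (1990).
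\bibitem[V]{V} R. Vanhove, L. Lootens, M. Van Damme, R. Wolf, T. Osborne, J. Haegeman, F. Verstraete, Critical lattice model for a Haagerup conformal field theory, Phys. Rev. Lett. 128 (2022).
\end{thebibliography}

\end{document}
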